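\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\NL}{N_{\mathrm{Lux}}}
\DeclareMathOperator{\ind}{ind}

\title{Weyl asymptotics for the $p(x)$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^d$ be a bounded open set and let $p$ be a variable exponent on $\Omega$. We determine the asymptotics of the min-max eigenvalues of the Dirichlet $p(x)$-Laplacian in its two standard formulations. Denote by $c(s)$ the Weyl constant for the constant exponent $s$.

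For the quotient of Luxemburg norms, the counting function is equivalent to $\lambda^d\int_\Omega c(p(x))\,dx$. This holds for every exponent that is continuous on $\overline\Omega$, and for every measurable exponent whose local oscillation is below the Sobolev threshold. It closes the gap between the two powers of $\lambda$ in the bounds of Perera and Squassina. For the equation $-\Delta_{p(x)}u=\lambda|u|^{p(x)-2}u$ on a Lipschitz domain, the counting function is equivalent to $\int_\Omega c(p(x))\lambda^{d/p(x)}\,dx$ when $p$ has modulus of continuity $\oo(1/|\ln r|)$. We show that this second law can fail under the usual log-H\"older condition $\OO(1/|\ln r|)$, and we compute the logarithmic factor produced by a nondegenerate minimum of $p$.
\end{abstract}

\section{Introduction and main results}

\subsection{Setting}

Let $\Omega$ be a nonempty bounded open subset of $\R^d$, $d\geq1$, and let $p$ be a measurable function on $\Omega$ with $1<p_-=\inf p\leq p_+=\sup p<+\infty$. The modular and the Luxemburg norm of a function, or of a vector field, are
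$$
\rho(v)=\int_\Omega\frac{|v(x)|^{p(x)}}{p(x)}\,dx,
\qquad
\Vert v\Vert=\inf\{a>0\mid\rho(v/a)\leq1\}.
$$
We denote by $X$ the completion of $C_0^\infty(\Omega;\R)$ for the norm $\Vert u\Vert+\Vert\nabla u\Vert$, and we extend its elements by zero outside $\Omega$. Our standing assumption is that, for some $r_0>0$ and $\sigma<1$,
\begin{equation}\label{H}
d\,\Big|\frac1{p(x)}-\frac1{p(y)}\Big|\leq\sigma
\qquad\text{whenever } x,y\in\Omega,\ |x-y|\leq r_0.
\end{equation}
Every $p\in C(\overline\Omega)$ satisfies \eqref{H}, and so do many discontinuous exponents. By Rellich's theorem on small cubes, \eqref{H} makes the embedding of $X$ into $L^{p(\cdot)}(\Omega)$ compact, and hence $\Vert u\Vert\leq C\Vert\nabla u\Vert$ on $X$.

For a symmetric set $M\subset X\setminus\{0\}$, let $\mathcal F_j(M)$ be the family of compact symmetric subsets of $M$ whose $\Z_2$-cohomological index \cite{FR} is at least $j$. As $\rho$ is not homogeneous, there are two different eigenvalue problems.

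The first was introduced by Franzina and Lindqvist \cite{FL}. Its eigenvalues are the critical values of $\Vert\nabla u\Vert/\Vert u\Vert$, and its min-max sequence, studied in \cite{PS}, is
$$
\Lambda_j=\inf_{K\in\mathcal F_j(\{\rho=1\})}\ \max_{u\in K}\Vert\nabla u\Vert .
$$
We set $\NL(\lambda)=\#\{j\mid\Lambda_j<\lambda\}$.

The second, studied by Fan, Zhang and Zhao \cite{FZZ} for $p\in C(\overline\Omega)$, is the equation
\begin{equation}\label{eq}
-\operatorname{div}\big(|\nabla u|^{p(x)-2}\nabla u\big)=\lambda|u|^{p(x)-2}u,\qquad u\in X\setminus\{0\}.
\end{equation}
Here a normalization has to be chosen. We fix $t>0$, take for $M$ either $\{\rho(u)=t\}$ or $\{\rho(\nabla u)=t\}$, and set
$$
\mu_j=\inf_{K\in\mathcal F_j(M)}\ \max_{u\in K}\frac{\rho(\nabla u)}{\rho(u)}.
$$
By Lusternik-Schnirelmann theory, the $\mu_j$ are critical values of this quotient on $M$ and tend to $+\infty$. For each $j$, we pick any critical point at level $\mu_j$. It solves \eqref{eq} with some eigenvalue $\lambda_j$, and we set $N(\lambda)=\#\{j\mid\lambda_j<\lambda\}$.

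When $p$ is constant, the two problems coincide and $\lambda_j=\mu_j=\Lambda_j^p$. In that case Friedlander \cite{Fr} conjectured a Weyl law, which Mazurowski proved for the sequence above.

\begin{theorem}[\cite{Ma}]\label{thm:const}
For each $s\in(1,+\infty)$ there is a constant $c(s)>0$, depending only on $s$ and $d$, such that, if $p\equiv s$ and $\Omega$ is Lipschitz, then $N(\lambda)\sim c(s)|\Omega|\lambda^{d/s}$ as $\lambda\to+\infty$.
\end{theorem}

\begin{remark}
The number $(2\pi)^dc(2)$ is the volume of the unit ball. For $d=1$, one has $c(s)=\frac{s\sin(\pi/s)}{2\pi(s-1)^{1/s}}$. We prove in Proposition \ref{prop:cube} that $c$ is continuous.
\end{remark}

\subsection{Main results}

For a variable exponent, one would like to cut $\Omega$ into small cubes and apply Theorem \ref{thm:const} to each of them. The obstacle is that $\alpha^{p(x)}$ is nearly constant on a cube only if $|\ln\alpha|$ times the oscillation of $p$ is small. The functions competing in the min-max have no a priori bound on their amplitude $\alpha$, since they may concentrate on a few cubes. We show that concentrated functions carry a negligible part of the index, and obtain the following result.

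\begin{theorem}\label{thm:main}
The following asymptotics hold as $\lambda\to+\infty$.
\begin{enumerate}
\item For every bounded open set $\Omega$ and every measurable exponent satisfying \eqref{H},
$$
\NL(\lambda)\sim\lambda^d\int_\Omega c(p(x))\,dx .
$$
\item If $\Omega$ is Lipschitz and
\begin{equation}\label{vlog}
\sup_{|x-y|\leq r}|p(x)-p(y)|=\oo\big(1/|\ln r|\big)\qquad\text{as }r\to0,
\end{equation}
then
$$
N(\lambda)\sim W(\lambda):=\int_\Omega c(p(x))\,\lambda^{d/p(x)}\,dx .
$$
In particular, the leading term is the same for all choices of $t$, of $M$ and of the critical points.
\end{enumerate}
\end{theorem}

Condition \eqref{vlog} holds for all H\"older exponents. It is slightly stronger than the log-H\"older condition commonly imposed on variable exponents, and the difference matters.

\begin{proposition}\label{prop:sharp}
There exist an interval $\Omega$ and an exponent satisfying \eqref{vlog} with $\OO$ in place of $\oo$ such that, for $M=\{\rho(u)=t\}$, one has $\liminf_{\lambda\to+\infty}N(\lambda)/W(\lambda)>1$.
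\end{proposition}

The growth of $W$ is dictated by the behavior of $p$ near its minimum.

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{thm:main}, item 2, let $Z=\{x\in\overline\Omega\mid p(x)=p_-\}$.
\begin{enumerate}
\item One always has $N(\lambda)=\lambda^{d/p_-+\oo(1)}$ and $\lambda^{-d/p_-}N(\lambda)\to c(p_-)|Z|$.
\item Suppose that $Z$ is a compact submanifold of $\Omega$ of codimension $m\geq1$, that $p$ is smooth near $Z$, and that the Hessian $H(z)$ of $p$ on the normal space is positive definite at every $z\in Z$. Then
$$
N(\lambda)\sim C_Z\,\lambda^{d/p_-}(\ln\lambda)^{-m/2},
\qquad
C_Z=c(p_-)\Big(\frac{2\pi p_-^2}{d}\Big)^{m/2}\int_Z\frac{d\mathrm{vol}_Z(z)}{\sqrt{\det H(z)}}.
$$
\end{enumerate}
\end{corollary}

Corollary \ref{cor} and Proposition \ref{prop:sharp} are proved in Section \ref{sec:cor}. All our statements concern the min-max sequences; we make no claim about other eigenvalues.

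\paragraph{Novelty and comparison with the literature.}
The closest result is that of Perera and Squassina \cite{PS}. Assuming that $\sigma_0=d(1/p_--1/p_+)$ and $(1/p_--1/p_+)|\Omega|$ are both less than $1$, they proved that
$$
C_1\lambda^{d/(1+\sigma_0)}\leq\NL(\lambda)\leq C_2\lambda^{d/(1-\sigma_0)}
$$
for large $\lambda$. The two powers differ unless $p$ is constant. For log-H\"older exponents, Edmunds, Lang and Nekvinda \cite{ELN15} showed that the classical $s$-numbers of the embedding $X\subset L^{p(\cdot)}$ have order $j^{-1/d}$, which gives the order of $\Lambda_j$ in that class. In dimension one, they had found the exact asymptotics of the $s$-numbers of the Hardy operator under a logarithmic continuity assumption \cite{ELN09}; the integral in their formula is the one in item 1. We know of no earlier asymptotic formula for $\NL$ or $N$ with a nonconstant exponent in dimension $d\geq2$, and of no earlier determination of the order of $\NL$ for general continuous exponents.

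Dirichlet-Neumann bracketing for a topological index goes back to Gromov \cite{Gr} and is the method of \cite{Ma}. Our freezing lemma is related to the stability of a fixed min-max eigenvalue under uniform convergence of the exponent, proved in \cite{CS}; here we need convergence in $L^1$. In item 2 and in Corollary \ref{cor}, we freeze the exponent on mesoscopic cells and apply the Laplace method to the resulting integral, as Colin de Verdi\`ere, Dietze and Tr\'elat \cite{CDT} do for a linear degenerate operator. The main new step is the removal of concentrated functions from both sides of the bracketing. On the Neumann side it uses a classical estimate of nonlinear approximation \cite{BS,DKLT}.

\paragraph{Examples and motivation.}
Variable exponents describe media whose constitutive power law changes from point to point.

\smallskip\noindent
\emph{Two-phase composites.} Let $p=p_2$ on a measurable set $E\subset\Omega$ and $p=p_1<p_2$ elsewhere. If $d(1/p_1-1/p_2)<1$, item 1 gives
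$$
\NL(\lambda)\sim\big(c(p_1)|\Omega\setminus E|+c(p_2)|E|\big)\lambda^d,
$$
however irregular the interface may be.

\smallskip\noindent
\emph{Beyond the Sobolev threshold.} Suppose instead that $d(1/p_1-1/p_2)>1$, and let $E$ be a union of balls of radii $r_n\to0$ whose doubles are disjoint and lie in $\Omega$. A standard cutoff $u_n$, equal to $1$ on the $n$-th ball and supported in its double, satisfies $\Vert\nabla u_n\Vert/\Vert u_n\Vert\leq Cr_n^{d/p_1-d/p_2-1}\to0$. The supports being disjoint, $\Lambda_j=0$ for all $j$. Thus the number $1$ in the condition $\sigma<1$ cannot be increased.

\subsection{The local frequency}

The following heuristic explains the different hypotheses of the two items; no proof relies on it. Both counting problems concern the inequality $\rho(\nabla u/k)<\rho(u)$, where the local frequency is $k=\lambda$ in item 1 and $k(x)=\lambda^{1/p(x)}$ in item 2. In both cases the answer is $\int_\Omega c(p)k^d\,dx$.

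In item 1 the frequency is constant. Once the amplitudes are bounded, it suffices that $p$ be close to a constant in measure on most cubes of size $1/k$, and this is true of any measurable function. In item 2, an oscillation of $p$ of size $1/\ln\lambda$ changes $k$ by a fixed factor. If it takes place within one wavelength, the count sees a homogenized frequency. This is the mechanism of Proposition \ref{prop:sharp}.

\section{Proof of Theorem \ref{thm:main}}

\paragraph{Strategy of the proof.}
We write the counting functions as indices of open sets (Section \ref{sec:index}) and cut $\Omega$ into cells of side about $L/k$, with $L$ large. For the upper bounds, we show that a function of low energy has a cell on which, after smoothing, it has low energy for a constant exponent (Section \ref{sec:freeze}). For the lower bounds, we take the join of families of test functions supported in the cells. The two bounds match because the Dirichlet and Neumann counts on a cube agree to leading order, uniformly in the exponent (Section \ref{sec:cube}). In item 1, Lemmas \ref{lem:sparse} and \ref{lem:spread} first reduce the problem to functions of controlled amplitude.

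\paragraph{Parameters used in the proof.}
The accuracy $\eps\in(0,1/2)$ is fixed first, and determines $L$ and a finite-dimensional test space $F$. Next comes $\delta\in(0,1)$, which measures the part of the index that we give up. Then we choose an amplitude bound $T$ and a tolerance $\eta$ on the exponent. The symbol $\oo(1)$ refers to the limit $\lambda\to+\infty$ with all of these fixed, and is uniform over the cells and functions under consideration.

\subsection{Index and concentration}\label{sec:index}

For a symmetric subset $A$ of a normed space with $0\notin A$, let $\ind A$ be its $\Z_2$-cohomological index, computed with singular cohomology. It has the following standard properties, recalled in Appendix \ref{app:index}.
\begin{itemize}
\item[(I1)] If there is an odd continuous map $A\to B$, then $\ind A\leq\ind B$. Moreover, $\ind(\R^m\setminus\{0\})=m$.
\item[(I2)] If $A$ is covered by relatively open symmetric subsets $A_1,\dots,A_n$, then $\ind A\leq\sum_i\ind A_i$.
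\item[(I3)] If $\ind A\geq j$, then $A$ has a compact symmetric subset of index at least $j$.
\item[(I4)] The join satisfies $\ind(A*B)\geq\ind A+\ind B$.
\item[(I5)] The set of nonzero vectors of $\R^n$ with at most $m$ nonzero coordinates has index at most $m$.
\end{itemize}
This index never exceeds the index of \cite{FR}, and the two agree on open subsets of Banach manifolds. Hence (I1) and (I3) give
\begin{align}
\NL(\lambda)&=\ind S_\lambda,& S_\lambda&=\{u\in X\mid\rho(u)=1,\ \rho(\nabla u/\lambda)<1\},\label{S}\\
\#\{j\mid\mu_j<\lambda\}&=\ind S'_\lambda,& S'_\lambda&=\{u\in M\mid\rho(\nabla u)<\lambda\rho(u)\}.\label{S'}
\end{align}

The next two lemmas say that concentration can be excluded at a small cost in index. The first is a form of the nonlinear width estimates of \cite{BS,DKLT}; a proof is included in Appendix \ref{app:sparse}.

\begin{lemma}\label{lem:sparse}
Let $B$ be a cube and let $1<r<q<+\infty$ satisfy $d(1/r-1/q)<1$. There is $C>0$ such that, for every sufficiently large real number $n$,
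$$
\ind\big\{u\in W^{1,r}(B)\ \big|\ \Vert u\Vert_{L^q(B)}>Cn^{-1/d}\Vert u\Vert_{W^{1,r}(B)}\big\}\leq n .
$$
\end{lemma}

\begin{lemma}\label{lem:spread}
Let $K_1,\dots,K_n$ be nonempty symmetric subsets of the unit sphere of a finite-dimensional normed space $F$, and set
$$
K=\{(t_1v_1,\dots,t_nv_n)\mid v_i\in K_i,\ t_i\geq0,\ \max_it_i=1\}.
$$
Let $K^\delta\subset K$ be the subset on which more than $\delta n$ of the $t_i$ exceed $1/2$. Then
$$
\ind K\geq\sum_i\ind K_i,\qquad \ind K^\delta\geq\sum_i\ind K_i-\delta n\dim F .
$$
\end{lemma}

\begin{proof}
The first inequality follows from (I4) and (I1). Let $U\subset K$ be the subset on which at most $\delta n$ of the $t_i$ are at least $3/4$. The sets $K^\delta$ and $U$ are open in $K$ and cover it. On $U$, the map $(t_iv_i)_i\mapsto((t_i-3/4)_+v_i)_i$ is odd, continuous and nowhere zero, and its values have at most $\delta n\dim F$ nonzero coordinates. We conclude by (I5) and (I2).
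\end{proof}

\subsection{Freezing the exponent}\label{sec:freeze}

Let $Q_0=(0,1)^d$. For an exponent $p$ on $Q_0$, we write $\rho_p(v)=\int_{Q_0}|v|^p/p$, and $\Vert\cdot\Vert_s$ is the norm of $L^s(Q_0)$. For $s>1$ and $L>0$, we introduce the open cones
$$
O^N_s(L)=\{v\in W^{1,s}(Q_0)\mid\Vert\nabla v\Vert_s<L\Vert v\Vert_s\},
\qquad
O^D_s(L)=O^N_s(L)\cap W^{1,s}_0(Q_0),
$$
and their indices $n^N_s(L)$ and $n^D_s(L)$. From now on, $I$ is a compact subinterval of $(1,+\infty)$.

\begin{lemma}\label{lem:freeze}
Let $0<L<L'$ and $\theta,T>0$. There exist $\eta>0$ and a bounded linear map $J:L^1(Q_0)\to C^1(\overline{Q_0})$ with the following property. Let $s\in I$, and let $p:Q_0\to I$ be measurable with $\Vert p-s\Vert_1\leq\eta$. If $v\in W^{1,1}(Q_0)$ satisfies
\begin{equation}\label{hyp}
\rho_p(\nabla v/L)\leq\rho_p(v),\qquad\rho_p(v)\geq\frac1T,\qquad\int_{Q_0}|v|^{(1+\theta)p}\leq T,
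\end{equation}
then $Jv\in O^N_s(L')$.
\end{lemma}

\begin{proof}
Extend $v$ by even reflections to a $2\Z^d$-periodic function, and let $Jv$ be its convolution with a nonnegative radial mollifier of integral one, supported in a ball of radius $a$. For every $s>1$,
$$
\Vert\nabla Jv\Vert_s\leq\Vert\nabla v\Vert_s,\qquad\Vert Jv-v\Vert_s\leq a\Vert\nabla v\Vert_s .
$$
We fix $a$ so small that $L<(1-aL)L'$. Then
\begin{equation}\label{J}
v\neq0\ \text{ and }\ \Vert\nabla v\Vert_s\leq L\Vert v\Vert_s<+\infty\quad\Longrightarrow\quad Jv\in O_s^N(L').
\end{equation}

Suppose that no $\eta$ works. There are then $s_n$, $p_n$ and $v_n$ satisfying \eqref{hyp}, with $\Vert p_n-s_n\Vert_1\to0$ and $Jv_n\notin O^N_{s_n}(L')$. By \eqref{hyp}, the sequence $(v_n)$ is bounded in $W^{1,\min I}(Q_0)$. After extraction, $s_n\to s$, $p_n\to s$ almost everywhere, and $v_n\to v$ weakly in that space, in $L^1$ and almost everywhere. The functions $|v_n|^{p_n}$ are bounded in $L^{1+\theta}$, so Vitali's theorem gives $\rho_{p_n}(v_n)\to\rho_s(v)$. In particular $v\neq0$.

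Let $g$ be a bounded vector field, and let primes denote conjugate exponents. By Young's inequality,
$$
\rho_{p_n}(\nabla v_n/L)\geq\int_{Q_0}g\cdot\frac{\nabla v_n}{L}-\rho_{p_n'}(g)
\ \longrightarrow\ \int_{Q_0}g\cdot\frac{\nabla v}{L}-\rho_{s'}(g).
$$
Taking the supremum over $g$, we find $\rho_s(\nabla v/L)\leq\rho_s(v)$. By \eqref{J}, $\Vert\nabla Jv\Vert_s<L'\Vert Jv\Vert_s$. Since $Jv_n\to Jv$ in $C^1$ and $s_n\to s$, it follows that $Jv_n\in O^N_{s_n}(L')$ for large $n$, a contradiction.
\end{proof}

\begin{remark}\label{rem:sob}
Assume that $\rho_p(\nabla v/L)\leq\rho_p(v)=1$ and that the oscillation of $p$ on $Q_0$ is at most $1/(4d)$. Then \eqref{hyp} holds with $\theta=1/(2d)$ and with $T$ depending only on $d$, $I$ and $L$. Indeed, for $r=\inf p$, the function $|v|^r$ is bounded in $W^{1,1}(Q_0)\subset L^{1+1/d}(Q_0)$, and $(1+\theta)p\leq(1+1/d)r$.
\end{remark}

\subsection{Uniform Weyl estimates on a cube}\label{sec:cube}

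We need Theorem \ref{thm:const} on $Q_0$ for both boundary conditions, with uniformity in $s$. The pointwise convergence below is due to Mazurowski \cite{Ma}; we include its proof, which Lemma \ref{lem:sparse} makes short.

\begin{proposition}\label{prop:cube}
The function $c$ is continuous. As $L\to+\infty$, both $L^{-d}n^D_s(L)$ and $L^{-d}n^N_s(L)$ converge to $c(s)$, uniformly for $s\in I$.
\end{proposition}

\begin{proof}
\emph{Step 1: fixed exponent.}
Cut $Q_0$ into $m^d$ equal cubes. By (I4) and (I2) respectively,
\begin{equation}\label{bracket}
n^D_s(mL)\geq m^dn_s^D(L),\qquad n^N_s(mL)\leq m^dn^N_s(L).
\end{equation}
Both functions are nondecreasing in $L$, and $n^D_s\leq n^N_s$. Clearly $n_s^D(L)\geq1$ for large $L$. For small $L$, Poincar\'e's inequality shows that the mean value does not vanish on $O_s^N(L)$, so $n_s^N(L)\leq1$. Therefore the two ratios converge, respectively, to
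$$
c^D=\sup_LL^{-d}n^D_s(L)>0\qquad\text{and}\qquad c^N=\inf_LL^{-d}n_s^N(L)<+\infty,
$$
and $c(s)=c^D\leq c^N$.

Fix $q>s$ with $d(1/s-1/q)<1$, and $\delta>0$. By Lemma \ref{lem:sparse}, for large $L$, the elements of $O^N_s(L)$ satisfy $\Vert v\Vert_q\leq C_\delta\Vert v\Vert_s$ outside an open subset of index at most $\delta L^d$. Take $\chi\in C_0^\infty(Q_0;[0,1])$, equal to $1$ at distance more than $L^{-1/2}$ from the boundary, with $|\nabla\chi|\leq CL^{1/2}$. For such $v$, H\"older's inequality gives $\Vert\chi v\Vert_s\geq(1-\oo(1))\Vert v\Vert_s$ as $L\to+\infty$, while $\Vert\nabla(\chi v)\Vert_s\leq(L+CL^{1/2})\Vert v\Vert_s$. Thus $\chi v\in O^D_s((1+\delta)L)$, which is an open condition on $v$. By (I1) and (I2),
$$
n^N_s(L)\leq\delta L^d+n^D_s((1+\delta)L),
$$
and hence $c^N=c^D$.

\smallskip\noindent
\emph{Step 2: varying exponent.}
Fix $s$ and $L$. By (I3), some compact symmetric $K\subset O_s^D(L)$ has index $n_s^D(L)$. Using a partition of unity, approximate the identity of $K$ uniformly by a continuous map into a finite-dimensional subspace of $C_0^\infty(Q_0)$, and take the odd part of this map. By (I1), we may thus assume that $K$ lies in such a subspace. By compactness, $K\subset O^D_{\tilde s}(L)$ for all $\tilde s$ near $s$, and so
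\begin{equation}\label{lsc}
n^D_{\tilde s}(L)\geq n^D_s(L).
\end{equation}
On the other hand, given $L'>L$, Lemma \ref{lem:freeze} with $p\equiv\tilde s$ and Remark \ref{rem:sob} show that $J$ maps the cone $O^N_{\tilde s}(L)$ into $O^N_s(L')$ for $\tilde s$ near $s$. Hence
\begin{equation}\label{usc}
n^N_{\tilde s}(L)\leq n^N_s(L').
\end{equation}
Given $\eps>0$, apply \eqref{lsc} and \eqref{usc} with one large value of $L$ and with $L'=L+1$. By Step 1 and \eqref{bracket}, there is a neighborhood of $s$ on which both ratios lie within $\eps$ of $c(s)$ for all sufficiently large values of the parameter. This proves the continuity of $c$ and the locally uniform convergence.
\end{proof}

We now fix the data used in the rest of the proof. Take $I\supset[p_-,p_+]$. Given $\eps$, choose $L$ so large that, for all $s\in I$,
\begin{equation}\label{N}
n^N_s((1+2\eps)L)\leq(1+2\eps)^{d+1}c(s)L^d
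\end{equation}
and $n_s^D((1-\eps)L)>(1-\eps)^{d+1}c(s)L^d$. Each compact set built in Step 2 serves for a neighborhood of exponents, so finitely many of them serve for all of $I$. We obtain a finite-dimensional space $F\subset C_0^\infty(Q_0)$, normed by $\sup|v|+\sup|\nabla v/L|$, and symmetric subsets $K_s$ of its unit sphere such that
\begin{equation}\label{D}
\ind K_s\geq(1-\eps)^{d+1}c(s)L^d,
\qquad
\rho_s(\nabla v/L)\leq(1-\eps)\rho_s(v)\quad\text{for }v\in K_s .
\end{equation}
Since $F$ is finite-dimensional, $\rho_p(v)$ and $\rho_p(\nabla v/L)$ are bounded below by a positive constant on its unit sphere, uniformly over the exponents $p:Q_0\to I$.

For a cube $Q=x_Q+hQ_0$ and a function $u$, we write $u_Q(y)=u(x_Q+hy)$ for $y\in Q_0$. We denote by $\rho(\cdot\,;Q)$ the part of the modular carried by $Q$.

\subsection{The Luxemburg quotient}

\begin{proof}[Proof of the first item of Theorem \ref{thm:main}]
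We call \emph{cells} the cubes of the grid of side $h=L/\lambda$ that are contained in $\Omega$. Their union $\Omega_\lambda$ satisfies $|\Omega\setminus\Omega_\lambda|\to0$, and their number is $n\sim|\Omega|(\lambda/L)^d$. Let $s_Q$ be the mean value of $p$ on the cell $Q$, and let $\bar p$ be equal to $s_Q$ on $Q$. Approximating $p$ in $L^1$ by uniformly continuous functions, we see that
\begin{equation}\label{L1}
\int_{\Omega_\lambda}|p-\bar p|\longrightarrow0 .
\end{equation}
As $c$ is continuous, this implies
\begin{equation}\label{sum1}
\sum_Qc(s_Q)L^d\sim\lambda^d\int_\Omega c(p(x))\,dx .
\end{equation}

\noindent
\emph{Upper bound.}
Cover $\Omega$ by finitely many cubes $B$ of diameter at most $r_0$, each meeting $\Omega$. Set $r_B=\inf_{B\cap\Omega}p$ and $q_B=(1+\theta)\sup_{B\cap\Omega}p$. By \eqref{H}, we can fix $\theta>0$ so that $d(1/r_B-1/q_B)<1$ for every $B$. Since $a^{r_B}\leq1+a^{p(x)}$ for $a\geq0$ and $x\in B\cap\Omega$, every $u\in S_\lambda$ satisfies $\Vert u\Vert_{W^{1,r_B}(B)}\leq C\lambda$. We apply Lemma \ref{lem:sparse} on each $B$, with $\delta\lambda^d$ in place of $n$. This gives an open symmetric set $U\subset S_\lambda$ such that
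\begin{equation}\label{equi}
\ind U\leq C\delta\lambda^d,
\qquad
\int_\Omega|u|^{(1+\theta)p}\leq T_\delta\quad\text{for }u\in S_\lambda\setminus U,
\end{equation}
where $C$ does not depend on $\delta$ or $\lambda$, and $T_\delta$ does not depend on $\lambda$.

Choose $T$ so large that
$$
T_\delta\,T^{-\theta/(1+\theta)}+|\Omega|/T<\eps/(1+\eps).
$$
Let $\eta$ and $J$ be given by Lemma \ref{lem:freeze} for $\theta$, $T$ and the pair $(1+\eps)L<(1+2\eps)L$. Given $u\in S_\lambda\setminus U$, we discard $\Omega\setminus\Omega_\lambda$ and the cells of the following three types:
$$
\text{(a) }\Vert p_Q-s_Q\Vert_1>\eta,\qquad
\text{(b) }\int_{Q_0}|u_Q|^{(1+\theta)p_Q}>T,\qquad
\text{(c) }\rho_{p_Q}(u_Q)<\frac1T .
$$
By \eqref{L1} and \eqref{equi}, the union of $\Omega\setminus\Omega_\lambda$ and of the cells of types (a) and (b) has measure at most $T_\delta/T+\oo(1)$. By H\"older's inequality, it contributes at most $T_\delta T^{-\theta/(1+\theta)}+\oo(1)$ to $\rho(u)=1$. The cells of type (c) contribute at most $|\Omega|/T$. For large $\lambda$, the remaining cells therefore contribute more than $1/(1+\eps)$. Since $\rho(\nabla u/\lambda)<1$, one of them satisfies
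$$
\rho_{p_Q}\Big(\frac{\nabla u_Q}{(1+\eps)L}\Big)\leq\frac{1}{1+\eps}\,\rho_{p_Q}\Big(\frac{\nabla u_Q}{L}\Big)\leq\rho_{p_Q}(u_Q).
$$
For this cell, Lemma \ref{lem:freeze} gives $Ju_Q\in O^N_{s_Q}((1+2\eps)L)$.

Thus $S_\lambda$ is covered by $U$ and by the open symmetric sets $\{u\mid Ju_Q\in O^N_{s_Q}((1+2\eps)L)\}$. By (I1), (I2), \eqref{S} and \eqref{N},
\begin{equation}\label{up1}
\NL(\lambda)\leq C\delta\lambda^d+(1+2\eps)^{d+1}\sum_Qc(s_Q)L^d .
\end{equation}

\noindent
\emph{Lower bound.}
Apply Lemma \ref{lem:spread} to the sets $K_{s_Q}$. We identify $(t_Qv_Q)_Q\in K^\delta$ with the function $u\in C_0^\infty(\Omega)$, supported in $\Omega_\lambda$, for which $u_Q=t_Qv_Q$. Then $|u|\leq1$ and $|\nabla u/\lambda|\leq1$. More than $\delta n$ cells have $t_Q>1/2$, so $\rho(u)$ is bounded below by a positive constant independent of $\lambda$. Consequently, the number $A=A(u)>0$ defined by $\rho(Au)=1$ is bounded by some $A_0$ independent of $\lambda$. It is an even continuous function of $u$.

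Let $\bar\rho$ be the modular associated with $\bar p$ on $\Omega_\lambda$. The function $s\mapsto a^s/s$ is Lipschitz on $I$, uniformly for $a\in[0,A_0]$. By \eqref{L1}, $\rho(w)-\bar\rho(w)=\oo(1)$, uniformly over all $w$ supported in $\Omega_\lambda$ with $|w|\leq A_0$. Using \eqref{D} and the homogeneity of $\bar\rho$ on each cell, we get
$$
\rho(A\nabla u/\lambda)=\bar\rho(A\nabla u/\lambda)+\oo(1)\leq(1-\eps)\bar\rho(Au)+\oo(1)=1-\eps+\oo(1).
$$
For large $\lambda$, the odd continuous map $u\mapsto A(u)u$ thus sends $K^\delta$ into $S_\lambda$. Hence
\begin{equation}\label{low1}
\NL(\lambda)\geq(1-\eps)^{d+1}\sum_Qc(s_Q)L^d-\delta n\dim F .
\end{equation}

Divide \eqref{up1} and \eqref{low1} by $\lambda^d$ and use \eqref{sum1}. The result follows on letting $\lambda\to+\infty$, then $\delta\to0$, and finally $\eps\to0$.
\end{proof}

\subsection{The equation \eqref{eq}}

We first compare eigenvalues with critical values.

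\begin{lemma}\label{lem:mult}
If $p\in C(\overline\Omega)$, then $\lambda_j/\mu_j\to1$ as $j\to+\infty$.
\end{lemma}

\begin{proof}
Let $u$ be the critical point chosen at level $\mu_j$. Testing \eqref{eq} with $u$ gives $\int|\nabla u|^p=\lambda_j\int|u|^p$. In particular $\lambda_j\geq\mu_jp_-/p_+\to+\infty$. Given $\eps>0$, take a smooth function $\varphi$ on $\R^d$ with $|\varphi-1/p|\leq\eps$ on $\Omega$. Testing with $\varphi u$ and using Young's inequality, we find
$$
\Big|\int\varphi|\nabla u|^p-\lambda_j\int\varphi|u|^p\Big|
\leq\int|\nabla\varphi|\,|\nabla u|^{p-1}|u|
\leq\eps\int|\nabla u|^p+C_\eps\int|u|^p .
$$
Hence $|\rho(\nabla u)-\lambda_j\rho(u)|\leq(3\eps\lambda_j+C_\eps)\int|u|^p$, so $|\mu_j-\lambda_j|\leq p_+(3\eps\lambda_j+C_\eps)$.
\end{proof}

For $a\geq1$ we have $W(\lambda)\leq W(a\lambda)\leq a^dW(\lambda)$. By Lemma \ref{lem:mult} and \eqref{S'}, the ratios $N(\lambda)/W(\lambda)$ and $\ind S'_\lambda/W(\lambda)$ therefore have the same upper and lower limits. Moreover, the set $\{p<p_-+\eps\}$ has positive measure for every $\eps>0$, so
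\begin{equation}\label{Worder}
W(\lambda)=\lambda^{d/p_-+\oo(1)} .
\end{equation}

\begin{proof}[Proof of the second item of Theorem \ref{thm:main}]
Set $\gamma=1/(2p_+)$, and consider the cubes $B$ of the grid of side $\lambda^{-\gamma}$ that meet $\Omega$. Let $s_B$ be a value of $p$ on $B\cap\Omega$, and set $p=s_B$ on $B\setminus\Omega$. By \eqref{vlog},
\begin{equation}\label{osc}
\sup_B|p-s_B|=\oo(1/\ln\lambda).
\end{equation}
Divide $B$ into equal cubes $Q$, now called cells, of side $h=(1+\oo(1))L\lambda^{-1/s_B}$, and put $s_Q=s_B$. There are $\OO(\lambda^d)$ cells. Since $\Omega$ is Lipschitz, the cubes $B$ not contained in $\Omega$ have total volume $\OO(\lambda^{-\gamma})$. They contain $\OO(\lambda^{d/p_--\gamma})$ cells, which is $\oo(W(\lambda))$ by \eqref{Worder}. Together with \eqref{osc} and the continuity of $c$, this gives
\begin{equation}\label{sum2}
\sum_Qc(s_Q)L^d\sim\sum_{Q\subset\Omega}c(s_Q)L^d\sim W(\lambda).
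\end{equation}

By \eqref{osc}, $(L/h)^{p(x)}=(1+\oo(1))\lambda$ on each cell. Suppose that $u_Q=\alpha v$, where $\alpha>0$ and $|\ln\alpha|\leq C\ln\lambda$ for a fixed $C$. Then $\alpha^{p(x)}=(1+\oo(1))\alpha^{s_Q}$ on $Q$, and therefore
\begin{equation}\label{scale}
\begin{aligned}
\rho(u;Q)&=(1+\oo(1))\,h^d\alpha^{s_Q}\rho_{p_Q}(v),\\
\lambda^{-1}\rho(\nabla u;Q)&=(1+\oo(1))\,h^d\alpha^{s_Q}\rho_{p_Q}(\nabla v/L).
\end{aligned}
\end{equation}

\noindent
\emph{Upper bound.}
Let $u\in S'_\lambda$, with $\lambda\geq1$. For either choice of $M$, we have $t/\lambda\leq\rho(u)\leq C$. The cells with $\rho(u;Q)<\lambda^{-d-2}$ contribute $\oo(\rho(u))$ in total. For large $\lambda$, some cell thus satisfies
$$
\lambda^{-d-2}\leq\rho(u;Q)\leq C,\qquad\lambda^{-1}\rho(\nabla u;Q)\leq(1+\eps/2)\rho(u;Q).
$$
Write $u_Q=\alpha v$ with $\alpha>0$ and $\rho_{p_Q}(v)=1$. The first pair of inequalities gives $|\ln\alpha|\leq C\ln\lambda$. By \eqref{scale}, $\rho_{p_Q}(\nabla v/L)\leq1+\eps$, and hence $\rho_{p_Q}(\nabla v/((1+\eps)L))\leq1$.

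By Remark \ref{rem:sob} and \eqref{osc}, Lemma \ref{lem:freeze} applies to $v$ for the pair $(1+\eps)L<(1+2\eps)L$, with $\theta$ and $T$ independent of $\lambda$. It shows that $Jv$, and hence $Ju_Q$, belongs to the cone $O^N_{s_Q}((1+2\eps)L)$. As before, (I1), (I2) and \eqref{N} yield
\begin{equation}\label{up2}
\ind S'_\lambda\leq(1+2\eps)^{d+1}\sum_Qc(s_Q)L^d .
\end{equation}

\noindent
\emph{Lower bound.}
Form the set $K$ of Lemma \ref{lem:spread} from the sets $K_{s_Q}$ with $Q\subset\Omega$, and regard it as a subset of $C_0^\infty(\Omega)$. For $w\in K$, at least one cell has $t_Q=1$, so $\rho(w)$ and $\rho(\nabla w)$ lie between two fixed powers of $\lambda$. Let $u=A(w)w$ be the positive multiple of $w$ that belongs to $M$. There is a constant $C_1$ such that $|\ln A(w)|\leq C_1\ln\lambda$ and $\rho(u)\geq\lambda^{-C_1}$.

We have $u_Q=\alpha_Qv_Q$, with $v_Q\in K_{s_Q}$ and $0\leq\alpha_Q\leq\lambda^{C_1}$. The cells with $\alpha_Q<\lambda^{-C_1-1}$ contribute $\OO(\lambda^{-C_1-1})=\oo(\rho(u))$ to $\lambda^{-1}\rho(\nabla u)$. On every other cell, \eqref{scale} applies. Since $v_Q$ lies on the unit sphere of $F$, we may replace $\rho_{p_Q}$ by $\rho_{s_Q}$ there, at the cost of a factor $1+\oo(1)$. Then \eqref{D} gives
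$$
\lambda^{-1}\rho(\nabla u;Q)\leq(1-\eps+\oo(1))\rho(u;Q).
$$
Summing over the cells shows that $u\in S'_\lambda$ for large $\lambda$. Hence
\begin{equation}\label{low2}
\ind S'_\lambda\geq\ind K\geq(1-\eps)^{d+1}\sum_{Q\subset\Omega}c(s_Q)L^d .
\end{equation}
As $\eps$ is arbitrary, \eqref{sum2}, \eqref{up2} and \eqref{low2} complete the proof.
\end{proof}

\begin{remark}
The min-max values are often defined with the Krasnoselskii genus, as in \cite{FZZ}. The genus is at least $\ind$, and it satisfies (I1), (I2) and (I5). These are the only properties used in the upper bounds, and they bound the genus of $O_s^N(L)$ by $CL^d$ for $L\geq1$ and $s\in I$. Under the assumptions of Theorem \ref{thm:main}, the genus counting functions thus have exact orders $\lambda^d$ and $W(\lambda)$. We do not obtain an asymptotic equivalent for them, because the proof uses (I4).
\end{remark}

\section{Proofs of Corollary \ref{cor} and Proposition \ref{prop:sharp}}\label{sec:cor}

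\begin{proof}[Proof of Corollary \ref{cor}]
Item 1 follows from \eqref{Worder} and from dominated convergence in the integral $\lambda^{-d/p_-}W(\lambda)$.

For item 2, write $W(\lambda)=\int_\Omega c(p)e^{\ell f}dx$, with $\ell=\ln\lambda$ and $f=d/p$. The function $f$ reaches its maximum exactly on $Z$, and its normal Hessian there is $-(d/p_-^2)H$. The complement of a tubular neighborhood of $Z$ contributes $\OO(\lambda^{d/p_--a})$ for some $a>0$. Inside this neighborhood, rescale the normal variable by $\ell^{-1/2}$. Since $c$ is continuous, dominated convergence gives
$$
\ell^{m/2}\lambda^{-d/p_-}W(\lambda)\longrightarrow
c(p_-)\int_Z\int_{\R^m}\exp\Big(-\frac{d}{2p_-^2}\langle H(z)\xi,\xi\rangle\Big)\,d\xi\,d\mathrm{vol}_Z(z)=C_Z .
\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
On $\Omega=(0,e^{-10})$, set
$$
y=-\ln x,\qquad\vartheta=e^{y^2},\qquad\frac1{p(x)}=\frac12-\frac1y+\frac{\cos\vartheta}{y^2},
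$$
and put $p(0)=2$. The term $1/y$ has modulus of continuity $\OO(1/|\ln r|)$. So does the last term: it is $\OO(1/|\ln r|)$ where $y^2\geq|\ln r|/3$, and elsewhere its $x$-derivative is $\OO(r^{-1/2})$.

\smallskip\noindent
\emph{Step 1: the Weyl integral.}
Let $\ell=\ln\lambda$ and $k_0=\lambda^{1/2}e^{-\ell/y}$. The local frequency is
$$
k=\lambda^{1/p}=k_0\exp(\ell y^{-2}\cos\vartheta),
$$
and $\lambda^{-1}\rho(u')=\rho(u'/k)$. We have
$$
k_0\,|dx|=\lambda^{1/2}e^{-2\sqrt\ell}\,e^{-(y-\sqrt\ell)^2/y}\,dy .
$$
For $y\geq\sqrt\ell/2$, the ratio $k/k_0$ lies in $[e^{-4},e^4]$. For $10\leq y\leq\sqrt\ell/2$, we have $y+\ell/y-\ell/y^2\geq2.3\sqrt\ell$. It follows that $W(\lambda)$ is asymptotically carried by the interval
$$
\Omega'=\{x\mid|y-\sqrt\ell|\leq\ell^{1/3}\}.
$$
On $\Omega'$, uniformly, $p\to2$ and $k=(1+\oo(1))k_0e^{\cos\vartheta}$. Set
$$
b_j=\Big(\frac1{2\pi}\int_0^{2\pi}e^{j\cos\phi}\,d\phi\Big)^{1/j},\qquad j=1,2,
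$$
so that $b_2>b_1$. Up to a negligible remainder, cut $\Omega'$ into consecutive cells $Q=(x_Q,x_Q+h)$ of length
$$
h=\frac{(1+\eps)\pi}{b_2\,k_0(x_Q)}=\lambda^{-1/2+\oo(1)} .
$$
On each cell, $k_0$ and $d\vartheta/dx$ are constant up to factors $1+\oo(1)$, and $h\,|d\vartheta/dx|=\lambda^{1/2+\oo(1)}$. Thus the mean of $e^{j\cos\vartheta}$ over $Q$, or over a subinterval filling a fixed fraction of $Q$, tends to $b_j^j$. As $c(2)=1/\pi$, the number $n$ of cells satisfies
\begin{equation}\label{ncells}
n\sim\frac{b_2}{(1+\eps)\pi}\int_{\Omega'}k_0\,dx,
\qquad\text{while}\qquad
W(\lambda)\sim\frac{b_1}{\pi}\int_{\Omega'}k_0\,dx .
\end{equation}

\noindent
\emph{Step 2: test functions.}
On $Q$, let $Y$ increase from $0$ to $1$ with derivative proportional to $e^{2\cos\vartheta}$. Let $w_Q=\sin(\pi Y)$, extended by zero. Then $Y'=(1+\oo(1))e^{2\cos\vartheta}/(b_2^2h)$ and $Y=(x-x_Q)/h+\oo(1)$, so that
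$$
\int_Qw_Q^2\sim\frac h2,\qquad
\int_Q\Big|\frac{w_Q'}{k}\Big|^2\sim\frac{\pi^2}{2b_2^2\,k_0(x_Q)^2\,h}=\frac{h}{2(1+\eps)^2}.
$$
The functions $w_Q$ and $w_Q'/k$ are uniformly bounded, $p$ tends to $2$, and the oscillation of $p$ on $Q$ is $\OO(1/\ell)$. For large $\lambda$, we deduce that
\begin{equation}\label{bump}
\rho(\alpha w_Q'/k)\leq(1-\eps)\rho(\alpha w_Q)\qquad\text{whenever }|\ln\alpha|\leq2\ell^{2/3}.
\end{equation}

Apply Lemma \ref{lem:spread} with $F=\R$ and $K_i=\{\pm1\}$. It gives a set of index at least $(1-\delta)n$, made of functions $w=\sum_Q\pm t_Qw_Q$ with $0\leq t_Q\leq1$, in which more than $\delta n$ of the $t_Q$ exceed $1/2$. The lengths of the cells differ by factors $e^{\OO(\sqrt\ell)}$, and $|\Omega'|=e^{\OO(\sqrt\ell)}$. Hence the number $A>0$ defined by $\rho(Aw)=t$ satisfies $\ln A=\OO(\sqrt\ell)$.

The cells with $t_Q<e^{-\ell^{2/3}}$ contribute $\oo(1)$ to $\rho(Aw'/k)$, and \eqref{bump} applies to all the others. Therefore $\rho(Aw'/k)\leq(1-\eps)t+\oo(1)$, and $Aw\in S'_\lambda$ for large $\lambda$. We conclude that $\ind S'_\lambda\geq(1-\delta)n$. By \eqref{ncells} and Lemma \ref{lem:mult}, letting $\eps$ and $\delta$ tend to $0$,
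$$
\liminf_{\lambda\to+\infty}\frac{N(\lambda)}{W(\lambda)}\geq\frac{b_2}{b_1}>1 .
\qedhere
$$
\end{proof}

\appendix
\section{Appendix}

\subsection{The cohomological index}\label{app:index}

Let $A$ be a nonempty Hausdorff space with a free involution $\tau$, and let $w\in H^1(A/\tau;\Z_2)$ be the class of the double cover, in singular cohomology. One sets $\ind A=\sup\{j\geq1\mid w^{j-1}\neq0\}$, and $\ind\emptyset=0$. This index goes back to Yang \cite{Ya}. The index of \cite{FR} is defined in the same way with \v Cech cohomology.

Property (I1) follows from the naturality of $w$ and the cohomology of projective spaces. Property (I2) follows from the relative cup product. For (I5), choose a linear map $\R^n\to\R^m$ that is injective on each coordinate subspace of dimension at most $m$, and apply (I1).

In the transfer exact sequence of the double cover, the connecting map is the cap product with $w$. Hence $\ind A\geq j$ if and only if there are singular chains $a_0,\dots,a_{j-1}$ in $A$, with coefficients in $\Z_2$, such that $a_0$ consists of an odd number of points and $\partial a_i=(1+\tau)a_{i-1}$ for $i\geq1$. These chains have compact support, which proves (I3).

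Such a family of chains is the same thing as an equivariant map of augmented chain complexes from the standard cell complex of the sphere $\mathbb S^{j-1}$ to the singular complex of $A$. Given such maps for $(A,j)$ and $(B,j')$, joining simplices gives one from the cell complex of $\mathbb S^{j-1}*\mathbb S^{j'-1}$ to the singular complex of $A*B$. This cell complex has no reduced homology below degree $j+j'-1$, so it contains chains $a_0,\dots,a_{j+j'-1}$ as above, found by induction. Their images prove (I4).

\subsection{Sparse approximation}\label{app:sparse}

\begin{proof}[Proof of Lemma \ref{lem:sparse}]
We may assume that $B=Q_0$ and, by homogeneity, work on the unit sphere of $W^{1,r}(Q_0)$. Let $P_ju$ be the function obtained by averaging $u$ on the dyadic cubes of side $2^{-j}$, and let $D_j=P_j-P_{j-1}$. Poincar\'e's inequality gives $\Vert D_ju\Vert_r\leq C2^{-j}$.

Since $d(1/r-1/q)<1$, we can choose $\beta>d/r$ with $\beta(1-r/q)<1$. Fix an integer $j_0\geq0$, and define the thresholds
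$$
\kappa_j=2^{-j}2^{\beta(j-j_0)},\qquad j>j_0 .
$$
Let $\Phi(u)$ be the list made of the $2^{dj_0}$ values of $P_{j_0}u$ and, for every $j>j_0$, of the values of $\operatorname{sgn}(D_ju)\,(|D_ju|-\kappa_j)_+$ on the dyadic cubes of side $2^{-j}$.

By Chebyshev's inequality, the number of nonzero entries at level $j$ is at most $C2^{dj_0}2^{-(\beta r-d)(j-j_0)}$. This bound is less than $1$ for large $j$, and it is summable in $j$. Thus $\Phi$ is an odd continuous map into a finite-dimensional space, and $\Phi(u)$ has at most $C_02^{dj_0}$ nonzero entries. By (I5), the set $\{\Phi\neq0\}$ has index at most $C_02^{dj_0}$.

If $\Phi(u)=0$, then $u=\sum_{j>j_0}D_ju$ with $|D_ju|\leq\kappa_j$. By interpolation,
$$
\Vert u\Vert_q\leq\sum_{j>j_0}\Vert D_ju\Vert_r^{r/q}\,\kappa_j^{1-r/q}
\leq C\sum_{j>j_0}2^{-j}2^{\beta(1-r/q)(j-j_0)}\leq C2^{-j_0}.
$$
It remains to take the largest $j_0$ such that $C_02^{dj_0}\leq n$.
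\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} M.~Sh. Birman and M.~Z. Solomyak, Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$, \emph{Mat. Sb.} 73 (1967).

\bibitem{CS} F. Colasuonno and M. Squassina, Stability of eigenvalues for variable exponent problems, arXiv:1502.03393.

\bibitem{CDT} Y. Colin de Verdi\`ere, C. Dietze and E. Tr\'elat, Weyl asymptotics for singular metrics with a variable boundary degeneracy exponent, arXiv preprint, March 2026.

\bibitem{DKLT} R.~A. DeVore, G. Kyriazis, D. Leviatan and V.~M. Tikhomirov, Wavelet compression and nonlinear $n$-widths, \emph{Adv. Comput. Math.} 1 (1993).

\bibitem{ELN09} D.~E. Edmunds, J. Lang and A. Nekvinda, Some $s$-numbers of an integral operator of Hardy type on $L^{p(\cdot)}$ spaces, \emph{J. Funct. Anal.} 257 (2009).

\bibitem{ELN15} D.~E. Edmunds, J. Lang and A. Nekvinda, Estimates of $s$-numbers of a Sobolev embedding involving spaces of variable exponent, \emph{J. Math. Anal. Appl.} 430 (2015).

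\bibitem{FR} E.~R. Fadell and P.~H. Rabinowitz, Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems, \emph{Invent. Math.} 45 (1978).

\bibitem{FZZ} X. Fan, Q. Zhang and D. Zhao, Eigenvalues of $p(x)$-Laplacian Dirichlet problem, \emph{J. Math. Anal. Appl.} 302 (2005).

\bibitem{FL} G. Franzina and P. Lindqvist, An eigenvalue problem with variable exponents, arXiv:1210.1397.

\bibitem{Fr} L. Friedlander, Asymptotic behavior of the eigenvalues of the $p$-Laplacian, \emph{Comm. Partial Differential Equations} 14 (1989).

\bibitem{Gr} M. Gromov, Dimension, non-linear spectra and width, in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1317, Springer, 1988.

\bibitem{Ma} L. Mazurowski, A Weyl law for the $p$-Laplacian, arXiv:1910.11855.

\bibitem{PS} K. Perera and M. Squassina, Asymptotic behavior of the eigenvalues of the $p(x)$-Laplacian, arXiv:1303.2295.

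\bibitem{Ya} C.-T. Yang, On theorems of Borsuk-Ulam, Kakutani-Yamabe-Yujob\^o and Dyson, I, \emph{Ann. of Math.} 60 (1954).

\end{thebibliography}

\end{document}
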